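\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\title{Ranks of Graph Orientations by Erasing Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chip-firing, partial orientation, edge pivot, path reversal,
Baker--Norine rank.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Backman's theorem expressing
the Baker--Norine rank of a partial orientation in terms of directed
path reversals. Chips are removed by erasing arcs from sourceless
partial orientations, and an acyclic completion of the result locates a
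path whose reversal lowers the rank. The same argument gives Backman's
description of divisors of negative and nonnegative rank, and hence the
Riemann--Roch formula. We also give a short proof that his generalized
cycle--cocycle reversal system captures linear equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Baker and Norine \cite{BN} showed that chip-firing on a graph $G$
behaves like linear equivalence on an algebraic curve. A
\textit{divisor} $D$ places an integer number of chips on each vertex,
and its \textit{rank} $r(D)$ is the largest number of chips whose loss,
wherever it occurs, still allows all debt to be cleared by chip-firing.
With $g=|E(G)|-|V(G)|+1$ and $K(v)=\deg(v)-2$, their result reads as
follows.

\begin{theorem}[Baker--Norine \cite{BN}]\label{iRR}
Every divisor $D$ satisfies
\[ r(D)-r(K-D)=\deg(D)-g+1. \]
\end{theorem}

Orientations have accompanied chip-firing since the work of Bj\"orner,
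Lov\'asz, and Shor \cite{BLS}. An orientation $\cO$ determines a divisor
$D_\cO(v)=\indeg_\cO(v)-1$ of degree $g-1$. Gioan \cite{Gioan} studied
orientations up to reversal of directed cycles and cuts, and An, Baker,
Kuperberg, and Shokrieh \cite{ABKS} showed that orientations represent
all divisor classes of degree $g-1$. Backman \cite{Backman} reached the
lower degrees by leaving some edges unoriented and adding a third move,
the \textit{edge pivot}. He proved the next three theorems.

\begin{theorem}[Backman]\label{iequiv}
Partial orientations $\cO$ and $\cO'$ are related by edge pivots, cycle
reversals, and cut reversals exactly when $D_\cO\sim D_{\cO'}$.
\end{theorem}

\begin{theorem}[Backman]\label{isign}
A divisor $D$ of degree at most $g-1$ has rank $-1$ exactly when
$D\sim D'\leq D_\cO$ for some divisor $D'$ and acyclic partial
orientation $\cO$. It has nonnegative rank exactly when $D\sim D_\cO$
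for some sourceless partial orientation $\cO$.
\end{theorem}

The third determines the rank itself, and is our main subject.

\begin{theorem}[Backman]\label{irank}
If edge pivots, cycle reversals, and cut reversals may be used freely,
then the least number of directed path reversals which make a partial
orientation $\cO$ acyclic is $r(D_\cO)+1$. This remains true when cycle
reversals are forbidden.
\end{theorem}

The only earlier proof of Theorem~\ref{irank} that we know is the
original one. It first obtains Theorem~\ref{isign} from four algorithms
\cite[Algorithms 4.2, 4.3, 4.6, 4.7]{Backman}, the last two of which
serve to decide whether an arbitrary divisor class comes from a partial
orientation. It then proves Baker and Norine's condition RR1, a formula
for the rank as a minimum over divisors of rank $-1$, and a criterion for
a class to have a $q$-connected representative
\cite[5.2--5.7]{Backman}.

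Our observation is that this decision problem never needs to be solved.
A sourceless partial orientation can give up a chip at any vertex: we
erase an incoming arc. After each erasure we can either restore
sourcelessness or make the partial orientation acyclic. Removing
$r(D_\cO)+1$ well-chosen chips therefore leads to an acyclic partial
orientation, and completing it to an acyclic full orientation puts some
chips back. If a chip was removed at $p$ and a chip was put back at $q$,
then reversing a path from $q$ to $p$ lowers the rank. The whole proof
consists of Lemmas~\ref{acyclic}--\ref{erase} and two paragraphs in
Section~\ref{paths}. It dispenses with the last two algorithms, RR1, the
rank formula, and the criterion, and it uses none of
Theorems~\ref{iRR}--\ref{isign}.

Lemmas~\ref{acyclic}--\ref{root} are known, and we prove them in full.
For Lemma~\ref{dichotomy}, we condense Backman's first two algorithms,
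which descend from Dhar's burning algorithm \cite{Dhar}, into a single
rule. Subtracting a chip by erasing an arc also occurs in
\cite[Algorithms 4.7 and 7.7, and the discussion after Theorem
5.8]{Backman}. There it relies on the rest of the machinery, whereas here
it replaces that machinery. The trade of erasures for reversals is
reminiscent of Gallai's observation that a minimal feedback arc set can
be reversed instead of deleted; see \cite[Section 3]{HT}.

Theorem~\ref{isign} follows from the same lemmas in a few lines, and so
does Theorem~\ref{iRR}, of which short proofs are already known
\cite{CLB,HT}. We also simplify the proof of Theorem~\ref{iequiv}.
Backman's argument, like another by Mohammadi
\cite[Section 2]{Mohammadi}, moves unoriented edges along directed paths
by cascades of pivots. We keep his plan of finding a directed cut which
separates the vertices that fire most from those that fire least. The
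cascades and his Euler characteristic estimate become unnecessary once
part of the target orientation is copied into the initial one.

\section{Notation and terminology}

\textbf{Graphs:} Throughout, $G$ is a finite connected multigraph without
loops, and $V=V(G)$. For $X\subset V$, the \textit{cut} $(X,X^c)$
consists of the edges with exactly one end in $X$, and $\chi_X$ is the
indicator function of $X$. For $v\in X$, we let $\outdeg_X(v)$ count the
edges of this cut at $v$; no orientation is involved in this number.

A \textit{divisor} is a function $D:V\to\mathbb Z$, its \textit{degree}
is the sum of its values, and it is \textit{effective} if $D\geq0$. A
single chip at $p$ is written $(p)$. For $f:V\to\mathbb Z$, put
$\Delta f(v)=\sum(f(v)-f(w))$, the sum being over the edges $vw$ at $v$.
Divisors are \textit{linearly equivalent}, $D\sim D'$, if
$D'=D-\Delta f$ for some such $f$. If $B$ is the set on which $f$ is
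largest, then
\begin{equation}\label{max}
\Delta f(v)\geq\outdeg_B(v)\qquad\text{for all }v\in B.
\end{equation}
In particular, $\Delta f=0$ only when $f$ is constant.

We define $r(D)+1$ to be the least degree of an effective divisor $E$ for
which $D-E$ is equivalent to no effective divisor. Directly from this
definition, the rank is constant on equivalence classes, is monotone in
$D$, and drops by at most one when a chip is removed.

\medskip
\textbf{Orientations:} A \textit{partial orientation} $\cO$ directs some
of the edges, which we call its \textit{arcs}. To \textit{erase} an arc is
to make it an unoriented edge. An arc \textit{lies in} $X$ if both of its
ends do, \textit{enters} $X$ if only its head does, and \textit{leaves}
$X$ if only its tail does. The divisor $D_\cO(v)=\indeg_\cO(v)-1$ has
degree at most $g-1$, with equality when $\cO$ is \textit{full}, that is,
when all edges are arcs. A \textit{source} is a vertex of indegree zero,
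so $\cO$ is \textit{sourceless} exactly when $D_\cO\geq0$. We call $\cO$
\textit{acyclic} if it has no directed cycle, and \textit{$q$-connected}
if all vertices are reachable from $q$ by directed paths.

An \textit{edge pivot} at $v$ erases an arc with head $v$ and directs a
previously unoriented edge towards $v$. A \textit{cycle reversal} reverses
the arcs of a directed cycle. Neither move changes $D_\cO$. If every edge
of $(X,X^c)$ is an arc entering $X$, the cut is \textit{directed into
$X$}, and reversing these arcs is a \textit{cut reversal}; it subtracts
$\Delta\chi_X$ from $D_\cO$. We write $\cO\sim\cO'$ for the equivalence
generated by all three moves, the \textit{generalized cycle--cocycle
reversal system}, and $\cO\approx\cO'$ if pivots and cut reversals
suffice. Reversing a directed path from $q$ to $p$, which is not one of
these moves, adds $(q)-(p)$ to $D_\cO$.

One kind of pivot will be used twice. Suppose that no arc leaves $Z$, and
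that $v\in Z$ is both the head of an arc lying in $Z$ and an end of an
unoriented edge of $(Z,Z^c)$. The pivot at $v$ from that arc to that edge
\textit{tightens} $Z$. Afterwards one arc fewer lies in $Z$, and still no
arc leaves $Z$. In particular, the new arc is on no directed cycle.

\section{Linear equivalence and the reversal system}

In this section we prove Theorem~\ref{iequiv}, beginning with the case of
equal divisors. The later sections do not depend on this one.

\begin{lemma}[{\cite[Lemma 3.1]{Backman}}]\label{equal}
If $D_\cO=D_{\cO'}$, then $\cO\sim\cO'$.
\end{lemma}

\begin{proof}
Assuming $\cO\neq\cO'$, we find a move which reduces the number of edges
on which they differ. Suppose that an edge $e$ is unoriented in $\cO$ and
has head $v$ in $\cO'$. As the indegrees agree, some edge has head $v$ in
$\cO$ but not in $\cO'$, and we pivot from it to $e$. If there is no such
$e$, then $\cO$ and $\cO'$ orient the same edges, since they have equally
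many arcs. The arcs of $\cO$ which are reversed in $\cO'$ then enter each
vertex as often as they leave it. So they contain a directed cycle, which
we reverse.
\end{proof}

\begin{theorem}\label{equiv}
We have $\cO\sim\cO'$ if and only if $D_\cO\sim D_{\cO'}$.
\end{theorem}

\begin{proof}
Each move preserves the class of $D_\cO$. Conversely, let
$D_{\cO'}=D_\cO-\Delta f$. We induct on $\max f-\min f$, the constant case
being Lemma~\ref{equal}. For nonconstant $f$, let $B$ and $L$ be the
disjoint sets on which $f$ is largest and smallest. Applying \eqref{max}
to $f$ and to $-f$ gives
\begin{align}
\indeg_\cO(v)&\geq\outdeg_B(v) &&\text{for }v\in B,\label{top}\\
\indeg_\cO(v)&\leq\indeg_{\cO'}(v)-\outdeg_L(v) &&\text{for }v\in L.
\label{bottom}
\end{align}
By \eqref{bottom}, for each $v\in L$ we can select $\indeg_\cO(v)$ arcs of
$\cO'$ which lie in $L$ and have head $v$. Erase from $\cO$ all arcs with
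head in $L$, which frees every edge inside $L$, and insert the selected
arcs. No indegree has changed, so by Lemma~\ref{equal} we may assume that
no arc of $\cO$ enters $L$.

Let $Z\supset B$ be the set of vertices reachable from $B$. It avoids $L$,
and no arc leaves it. Suppose that $(Z,Z^c)$ has an unoriented edge, with
end $v\in Z$. Then $v$ is the head of an arc lying in $Z$. For $v\notin B$
this holds by the definition of $Z$. For $v\in B$ it follows from
\eqref{top}, because fewer than $\outdeg_Z(v)\leq\outdeg_B(v)$ arcs come to
$v$ from $Z^c$. So we may tighten $Z$, after which the set reachable from
$B$ is contained in $Z$ and has fewer arcs lying in it.

Repeating this, we arrive at a cut directed into a set $Z$ with
$B\subset Z\subset L^c$. Its reversal replaces $f$ by $f-\chi_Z$, which has
a smaller maximum and the same minimum.
\end{proof}

\section{Erasing arcs}

In this section we prove the four lemmas needed for
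Theorem~\ref{irank}, and then deduce Theorem~\ref{isign}. The first lemma
and its proof go back to Baker and Norine \cite[Lemma 3.2]{BN}.

\begin{lemma}\label{acyclic}
If $\cO$ is acyclic, then $r(D_\cO)=-1$.
\end{lemma}

\begin{proof}
Given $f:V\to\mathbb Z$, let $B$ be the set on which it is largest. By
acyclicity, some $v\in B$ is the head of no arc lying in $B$. Then
$D_\cO(v)<\outdeg_B(v)\leq\Delta f(v)$, so $D_\cO-\Delta f$ is not
effective.
\end{proof}

The next statement is the conclusion of Backman's unfurling algorithm
\cite[Algorithm 4.3]{Backman}. Termination rests on the familiar fact that
a chip-firing game cannot return to a position unless all vertices fire;
compare \cite{BLS,HT}.

\begin{lemma}\label{dichotomy}
For every partial orientation $\cO$, some $\cO'\approx\cO$ is acyclic or
sourceless.
\end{lemma}

\begin{proof}
Define the \textit{core} $Z$ to be the set of vertices reachable from
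directed cycles. No arc leaves $Z$, and each vertex of $Z$ is the head of
an arc lying in $Z$. So, while there are both a directed cycle and a
source, we can apply the following rule to the current core:
\begin{quote}
If $(Z,Z^c)$ has an unoriented edge, tighten $Z$. Otherwise, reverse
$(Z,Z^c)$.
\end{quote}
Neither step creates a source: a pivot preserves indegrees, and the
reversal keeps the arcs lying in $Z$ and lowers no indegree outside $Z$.
Tightening creates no directed cycle and no arc leaving $Z$, so after it
the core is contained in $Z$ and has fewer arcs lying in it.

If the process never stops, some partial orientation recurs. Tightenings
alone cannot cause this, so in between we reverse the cuts of cores
$Z_1,\dots,Z_m$ with $m\geq1$. Then $\Delta(\sum_i\chi_{Z_i})=0$, so
$\sum_i\chi_{Z_i}$ is a positive constant. Every vertex has therefore been
in a core, and has not been a source since. The process should have
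stopped, a contradiction.
\end{proof}

The third lemma is due to Gioan \cite{Gioan} for full orientations and to
Backman \cite[Lemma 5.6]{Backman} for sourceless ones. We follow the
latter proof.

\begin{lemma}\label{root}
If $\cO$ is full or sourceless and $q\in V$, then some $\cO'\approx\cO$ is
$q$-connected.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices reachable from $q$; no arc leaves it. While
$R\neq V$, we enlarge $R$ without lowering any indegree outside it, so in
the sourceless case there is never a source outside $R$. If an unoriented
edge joins $R$ to some $v\notin R$, we are in that case, and we pivot an
arc with head $v$ to this edge. Otherwise $(R,R^c)$ is directed into $R$,
and we reverse it. Either step keeps the arcs lying in $R$ and creates an
arc leaving $R$.
\end{proof}

We now remove chips one at a time, applying Lemma~\ref{dichotomy} before
each removal.

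\begin{lemma}[Erasing]\label{erase}
Let $\cO$ be a partial orientation and let $E\geq0$.

(i) If $r(D_\cO-E)=-1$, then $D_\cO-E\sim D_\cA-F$ for some acyclic full
orientation $\cA$ and some $F\geq0$.

(ii) If $r(D_\cO-E)\geq0$, then $D_\cO-E\sim D_{\cO'}$ for some sourceless
partial orientation~$\cO'$.
\end{lemma}

\begin{proof}
We induct on $\deg(E)$. By Lemma~\ref{dichotomy}, we may assume that $\cO$
is acyclic or sourceless. If it is acyclic, we are in case (i) by
Lemma~\ref{acyclic}. Order the vertices so that all arcs point forward, let
$\cA$ direct every edge forward, and take $F=E+D_\cA-D_\cO$. If $\cO$ is
sourceless and $E=0$, we are in case (ii) and take $\cO'=\cO$. If $\cO$ is
sourceless and $E(p)>0$, erase an arc with head $p$ and replace $E$ by
$E-(p)$. This leaves $D_\cO-E$ unchanged, and induction applies.
\end{proof}

The reader interested only in Theorem~\ref{irank} may now turn to
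Section~\ref{paths}. To treat arbitrary divisors, we start erasing from a
full orientation.

\begin{corollary}[\cite{ABKS,BN}]\label{full}
Each divisor class of degree $g-1$ contains $D_\cO$ for some full
orientation $\cO$. Each divisor of degree at least $g$ has nonnegative
rank.
\end{corollary}

\begin{proof}
By Lemma~\ref{root} followed by a path reversal, the set of classes
represented by full orientations is closed under adding $(q)-(p)$, for any
$p$ and $q$. Every divisor of degree zero is a sum of such differences,
which proves the first claim. If $\deg(D)=g$, we can thus write
$D-(q)\sim D_\cO$ with $\cO$ full and $q$-connected, and then
$D\sim D_\cO+(q)\geq0$. Larger degrees follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isign}]
Choose $E\geq0$ with $\deg(D+E)=g-1$. By Corollary~\ref{full},
$D\sim D_\cO-E$ for a full orientation $\cO$, so Lemma~\ref{erase} provides
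the required acyclic or sourceless partial orientation. The converses hold
by Lemma~\ref{acyclic} and because a sourceless partial orientation has an
effective divisor.
\end{proof}

\section{Path reversals, rank, and Riemann--Roch}\label{paths}

We now prove Theorem~\ref{irank}. Consider the sequences of pivots, cycle
reversals, cut reversals, and directed path reversals which lead from $\cO$
to an acyclic partial orientation, and let $d(\cO)$ be the least number of
path reversals in such a sequence. This is the distance denoted
$d([\cO],A)$ in \cite[Theorem 5.8]{Backman}.

\begin{theorem}\label{rank}
Every partial orientation $\cO$ satisfies $d(\cO)=r(D_\cO)+1$, and the
minimum is attained by a sequence without cycle reversals.
\end{theorem}

\begin{proof}
Put $r=r(D_\cO)$. A path reversal moves one chip, and so lowers the rank by
at most one. The other moves preserve the rank. Hence $d(\cO)\geq r+1$ by
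Lemma~\ref{acyclic}.

We construct a sequence with at most $r+1$ path reversals and no cycle
reversals by induction on $r$. If $r=-1$, no $\cO'\approx\cO$ is sourceless,
so Lemma~\ref{dichotomy} gives an acyclic one. If $r\geq0$, choose $E\geq0$
of degree $r+1$ with $r(D_\cO-E)=-1$. Lemma~\ref{erase} gives
\[ D_\cO-E\sim D_\cA-F \]
with $\cA$ acyclic and full and $F\geq0$. Since $\deg(D_\cA)\geq\deg(D_\cO)$,
we have $\deg(F)\geq\deg(E)>0$. Pick $p$ and $q$ with $E(p)>0$ and $F(q)>0$.
Then
\[ \bigl(D_\cO+(q)-(p)\bigr)-\bigl(E-(p)\bigr)\ \sim\
   D_\cA-\bigl(F-(q)\bigr)\ \leq\ D_\cA . \]
As $E-(p)$ is effective of degree $r$, Lemma~\ref{acyclic} shows that
$r(D_\cO+(q)-(p))\leq r-1$; in particular $p\neq q$. Because $r\geq0$,
Lemmas~\ref{acyclic} and~\ref{dichotomy} let us make $\cO$ sourceless, and
Lemma~\ref{root} then makes it $q$-connected, all by pivots and cut
reversals. Now reverse a directed path from $q$ to $p$. The resulting
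divisor is equivalent to $D_\cO+(q)-(p)$, so by induction at most $r$ further
path reversals are needed.
\end{proof}

We close with the Riemann--Roch formula. Its deduction from acyclic
orientations is standard, and we follow the form given in \cite{CLB,HT}.

\begin{proof}[Proof of Theorem~\ref{iRR}]
Choose $E\geq0$ of degree $r(D)+1$ with $r(D-E)=-1$. By
Corollary~\ref{full}, $D-E$ has degree at most $g-1$, and is therefore
equivalent to the divisor of a full orientation minus an effective divisor.
Lemma~\ref{erase} gives $D-E\sim D_\cA-F$ with $\cA$ acyclic and full and
$F\geq0$. Reversing all arcs of $\cA$ yields an acyclic orientation with
divisor $K-D_\cA$. Hence $K-D-F\sim(K-D_\cA)-E$ has rank $-1$, and
\[ r(K-D)\leq\deg(F)-1=r(D)-\deg(D)+g-1. \]
Since $\deg(K)=2g-2$, replacing $D$ by $K-D$ gives the opposite inequality.
\end{proof}

\end{document}
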